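\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\operatorname{\mathbf E}}

\title{Optimal Sequential Mechanisms with ex-post Participation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ items on $k$ days to a buyer who learns his independent values one day at a time, and whose utility must be non-negative on every day. Ashlagi, Daskalakis and Haghpanah showed that a recursion over static problems yields a revenue-optimal mechanism, which remembers a single number and charges the buyer his full surplus until the last day. We prove this theorem by summing one inequality over the days, without reformulating the problem or transforming any mechanism. We also prove that the maximizers in the theorem exist, for arbitrary distributions with finite means. For several bidders, we show by an example that the recursion as originally stated is not optimal, and the same short proof establishes a corrected one.
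\end{abstract}

\section{Introduction}

What should a seller remember about a customer who returns every day? Think of a garage and a commuter who finds out each morning how much a parking space is worth to him. If the garage could collect a fee in advance, it could charge him the expected value of all future days. Suppose instead that it must guarantee that he never pays more on a given day than that day's parking is worth. Since his values are independent, it may seem that the past is then of no use. Papadimitriou et al.~\cite{PPPR} showed otherwise. Here is a small version of their example.

\begin{example}\label{ex:garage}
Monday's value is uniform on $\{1,2\}$ and Tuesday's is uniform on $\{2,4\}$. Separate monopoly prices earn $1+2=3$. Now let the commuter choose whether to pay $1$ or $2$ for Monday's space, where paying $2$ lowers Tuesday's price from $4$ to $2$. The discount is worth exactly $1$ to him, so he is willing to pay his value on Monday. Both Tuesday prices earn $2$ in expectation, and the revenue rises to $7/2$.
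\end{example}

Here the seller remembers only how much utility she has promised. The main theorem of Ashlagi, Daskalakis and Haghpanah~\cite[Theorem~7]{ADH16} says that this is always enough, and it identifies the optimal allocations and promises by backward induction.

\paragraph{Results.}
We give a short, self-contained proof of that theorem (Theorem~\ref{thm:main}). It covers all value distributions with finite means, whether continuous, discrete or mixed. The original proof takes for granted that its optimization problems have solutions; we prove this too (Lemma~\ref{lem:exist}). The argument also describes all optimal mechanisms, and shows that the seller gains nothing from postponing allocations or from guaranteeing only a non-negative total utility.

A version for several bidders is stated in~\cite[Theorem~16]{ADH16}. It updates each bidder's promise without looking at the other bidders' current reports. We show that this loses revenue, already with two bidders and two days (Proposition~\ref{prop:gap}). Once the update may depend on all current reports, our proof applies (Theorem~\ref{thm:multi}). We do not revisit the approximation and infinite horizon results of~\cite{ADH16}.

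\paragraph{Our Approach.}
The proof in~\cite{ADH16} follows the buyer's expected \emph{future} utility. It changes variables to obtain an adjusted program, shifts payments until the participation constraints bind, computes the value of that program when its first days are fixed, assembles a solution, and translates it back (Lemmas~3--6 there).

We follow the buyer's expected \emph{total} utility, past days included. In any feasible mechanism this is a non-negative martingale, and each of its steps obeys the static incentive constraint. These three properties are exactly the three constraints of the static problem in the recursion. In particular, the equality constraint that is obtained in~\cite{ADH16} by shifting payments holds automatically. So every mechanism, as it stands, supplies a feasible point of the static problem after every history. Summing the resulting inequalities bounds its revenue, and the mechanism in the theorem meets each of them with equality.

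\paragraph{Related Work.}
The closest proofs other than that of~\cite{ADH16} also begin by reducing to a special class of mechanisms. Mirrokni, Paes Leme, Tang and Zuo~\cite{MLTZ16,MLTZ20} convert an arbitrary mechanism into a \emph{bank account mechanism} with at least the same revenue, and in~\cite{MLTZ16} they optimize over this class by dynamic programming. The journal version~\cite{ADH23} of~\cite{ADH16} allows allocations to be postponed, shows that postponing is unnecessary, and uses this to derive the recursion. For us, the optimality of such special mechanisms is a consequence of the bound and is not needed to prove it.

The ingredients of our proof are known. The conditional expectation of total utility appears in~\cite{MLTZ16}. Promised utility as a state variable goes back at least to Spear and Srivastava~\cite{SS} and Thomas and Worrall~\cite{TW}; see~\cite{KLT,KS} for screening under related liquidity constraints. Telescoping a Bellman inequality is the standard verification argument of dynamic programming. Our contribution is to observe that it applies directly to the original mechanism, so that all the reductions can be dropped. For several bidders, updates that depend on all current reports are used in~\cite{MLTZ19}, under a stronger incentive constraint. We do not know of an earlier example showing that they are necessary in the model of~\cite{ADH16}.

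\section{Preliminaries}

On day $i=1,\dots,k$ the buyer learns his value $v_i$ for item $i$. The values are independent and have finite means, and $v_i$ lies in a Borel set $V_i\subseteq[0,\infty)$. A mechanism consists of Borel functions $x_i(v_{\le i})\in[0,1]$ and $p_i(v_{\le i})\in\mathbb R$, the allocation probability and the payment on day $i$ given the reports so far. It is \emph{ex-post individually rational} (IR) if every \emph{stage utility} $v_ix_i(v_{\le i})-p_i(v_{\le i})$ is non-negative.

For $0\le i\le k$, write the expected total utility of a truthful buyer, given his first $i$ values, as
\begin{equation}\label{eq:c}
c_i(v_{\le i})=\E_{v_{i+1},\dots,v_k}\Big[\sum_{j=1}^k \big(v_jx_j(v_{\le j})-p_j(v_{\le j})\big)\Big].
\end{equation}
These expectations are required to be finite. Suppose that after a history $h=v_{<i}$ the buyer has value $t$, reports $s$, and is truthful afterwards. He is treated exactly like a buyer with value $s$, but values item $i$ by $t-s$ more. The mechanism is therefore \emph{periodic incentive compatible} (PIC) when
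\begin{equation}\label{eq:pic}
c_i(h,t)\ \ge\ c_i(h,s)+(t-s)\,x_i(h,s)\qquad\text{for all } i,\ h,\text{ and } s,t\in V_i .
\end{equation}
This is inequality (1) of~\cite{ADH16}, with the utility from days before $i$ added to both sides. A mechanism is \emph{feasible} if it is PIC and ex-post IR. The seller maximizes, over feasible mechanisms, the revenue
\begin{equation}\label{eq:rev}
\E\Big[\sum_{i} p_i\Big]=\E\Big[\sum_{i} v_ix_i\Big]-c_0 .
\end{equation}

\section{Optimal Dynamic Mechanisms}

\subsection{The Single-Bidder Characterization}

We describe a static mechanism by its allocation $x(t)$ and utility $u(t)$; its payment is $tx(t)-u(t)$.

\begin{definition}[Cumulative Tradeoff Functions~\cite{ADH16}]\label{def:g}
For $c\ge0$, let $S_i(c)$ be the set of pairs of Borel functions $x:V_i\to[0,1]$ and $u:V_i\to\mathbb R$ such that
\begin{equation}\label{eq:static}
u(t)\ge u(s)+(t-s)\,x(s)\ \text{ for all } s,t\in V_i,\qquad u\ge0,\qquad \E[u(v_i)]=c .
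\end{equation}
Put $g_{k+1}=0$ and, for $i=k,\dots,1$,
\begin{equation}\label{eq:g}
g_i(c)=\max_{(x,u)\in S_i(c)}\ \E\big[v_i\,x(v_i)+g_{i+1}(u(v_i))\big].
\end{equation}
Let $(X_i^c,U_i^c)$ be a maximizer, and let $P_i^c(t)=tX_i^c(t)-U_i^c(t)$ be its payment.
\end{definition}

In the notation of~\cite{ADH16}, $\hat g_i=g_i$ for $i\ge2$ and $\hat g_1(c)=g_1(c)-c$.\footnote{There the constraint $u\ge0$ is written as a penalty: $\hat g_{k+1}=-\infty$ on negative numbers. A function with negative mean is negative with positive probability, so by induction every $\hat g_i$ is $-\infty$ on negative numbers, and the penalty says that $u\ge0$ almost surely. If $V_i$ is the support of $v_i$, this gives $u\ge0$ everywhere, because the incentive constraint makes $u$ continuous. Otherwise, reset $(x,u)$ to $(0,0)$ on the null set where $u<0$. This preserves the incentive constraint, the mean and the objective.} The first lemma says only that the definition makes sense. Its proof is a compactness argument, given in Appendix~\ref{app:exist}.

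\begin{lemma}\label{lem:exist}
Each $g_i$ is bounded and Borel. The maxima in~\eqref{eq:g} are attained, and $X_i^c(t)$ and $U_i^c(t)$ can be chosen Borel in $(c,t)$. The function $g_1(c)-c$ has a maximizer on $[0,\infty)$.
\end{lemma}

Fix any such choice of maximizers. We now bound the revenue of an arbitrary mechanism.

\begin{lemma}\label{lem:bound}
A feasible mechanism has revenue at most $g_1(c_0)-c_0$. Equality holds if and only if, for every $i$ and almost every $h=v_{<i}$, the pair $(x_i(h,\cdot),c_i(h,\cdot))$ attains the maximum defining $g_i(c_{i-1}(h))$.
\end{lemma}

\begin{proof}
The pair $(x_i(h,\cdot),c_i(h,\cdot))$ belongs to $S_i(c_{i-1}(h))$. Indeed, the first condition in~\eqref{eq:static} is PIC, the second follows from IR, and the third follows from~\eqref{eq:c} and independence. Hence
\begin{equation}\label{eq:key}
\E_{v_i}\big[v_i\,x_i(h,v_i)+g_{i+1}(c_i(h,v_i))\big]\ \le\ g_i(c_{i-1}(h)).
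\end{equation}
Averaging over $h$ gives $\E[v_ix_i]\le\E[g_i(c_{i-1})]-\E[g_{i+1}(c_i)]$. The sum over $i$ telescopes to $\E[\sum_i v_ix_i]\le g_1(c_0)$, with equality exactly when each inequality~\eqref{eq:key} is tight almost surely. Now apply~\eqref{eq:rev}.
\end{proof}

\begin{theorem}[{\cite[Theorem~7]{ADH16}}]\label{thm:main}
The following mechanism is feasible and maximizes revenue.
\begin{enumerate}
\item[0.] Compute $g_i$ and $(X_i^c,U_i^c)$ for $i=k,\dots,1$. Let the initial state $b_0$ maximize $g_1(c)-c$.
\item[1.] On day $i$, given the report $v_i$, allocate with probability $X_i^{b_{i-1}}(v_i)$ and move to the state $b_i=U_i^{b_{i-1}}(v_i)$. Charge $v_iX_i^{b_{i-1}}(v_i)$ if $i<k$, and $P_k^{b_{k-1}}(v_k)$ if $i=k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The stage utilities are $0,\dots,0,b_k$, and $b_k\ge0$. So the mechanism is ex-post IR and $c_k=b_k$. Since $\E_{v_i}[b_i]=b_{i-1}$ by~\eqref{eq:static}, it follows that $c_i=b_i$ for all $i$. After every history $h$, the pair $(x_i(h,\cdot),c_i(h,\cdot))$ is therefore the maximizer $(X_i^c,U_i^c)$ for $c=c_{i-1}(h)$. This gives PIC, and by Lemma~\ref{lem:bound} the revenue is $g_1(b_0)-b_0=\max_c\,(g_1(c)-c)$. By the same lemma, no feasible mechanism earns more.
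\end{proof}

Lemma~\ref{lem:bound} now describes all optimal mechanisms: they are the feasible ones that satisfy its equality condition and whose $c_0$ maximizes $g_1(c)-c$.

The proof of the lemma used IR only to get $c_i\ge0$. So the mechanism of Theorem~\ref{thm:main} remains optimal if only the total utility must be non-negative, as in~\cite{MLTZ16}. It also remains optimal if allocations and payments may depend on later reports, as in~\cite{ADH23}. In that model~\eqref{eq:pic} and~\eqref{eq:rev} hold with $\E_{v_{i+1},\dots,v_k}[x_i]$ in place of $x_i$, and the proof is the same.

\subsection{The Multi-agent Problem}

Now there are $m$ bidders, indexed by $\kappa$. Their values $v_i^\kappa\in V_i^\kappa$ are independent across bidders and days, and $V_i=\prod_\kappa V_i^\kappa$. Thus $v_i$, $x_i$, $p_i$ and $c_i$ are vectors with one coordinate per bidder. Write $|c|=\sum_\kappa c^\kappa$. We require $|x_i|\le1$, and IR for every bidder at every history of reports.

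For a vector function $w$ on $V_i$, let $\bar w^\kappa(t)=\E[w^\kappa(t,v_i^{-\kappa})]$. The Bayesian PIC constraint of~\cite{ADH16} says that after every history $h$, the pair $(x,w)=(x_i(h,\cdot),c_i(h,\cdot))$ satisfies
\begin{equation}\label{eq:bic}
\bar w^\kappa(t)\ \ge\ \bar w^\kappa(s)+(t-s)\,\bar x^\kappa(s)\qquad\text{for all }\kappa\text{ and } s,t\in V_i^\kappa .
\end{equation}

\begin{definition}\label{def:multi}
For $c\in[0,\infty)^m$, let $S_i(c)$ be the set of pairs of Borel functions $x,w:V_i\to[0,\infty)^m$ that satisfy~\eqref{eq:bic}, $|x|\le1$ and $\E[w(v_i)]=c$. Put $g_{k+1}=0$ and
\[
g_i(c)=\sup_{(x,w)\in S_i(c)}\E\big[v_i\cdot x(v_i)+g_{i+1}(w(v_i))\big].
\]
For $\epsilon\ge0$, an \emph{$\epsilon$-solution} consists of pairs $(X_i^c,W_i^c)\in S_i(c)$, Borel in $(c,v_i)$, that come within $\epsilon$ of these suprema, and a state $b_0$ that comes within $\epsilon$ of $\sup_c\,(g_1(c)-|c|)$.
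\end{definition}

Appendix~\ref{app:exist} shows that the $g_i$ are bounded and Borel, that $\epsilon$-solutions exist for every $\epsilon>0$, and that $0$-solutions exist when the supports are finite. For $m\ge2$ and infinite supports we do not prove that the suprema are attained; attainment is assumed in~\cite{ADH16}.

\begin{theorem}\label{thm:multi}
The supremum of the revenue over feasible mechanisms is $\sup_c\,(g_1(c)-|c|)$. Given an $\epsilon$-solution, the following mechanism is feasible and comes within $(k+1)\epsilon$ of it. On day $i$, allocate according to $x_i=X_i^{b_{i-1}}(v_i)$ and move to $b_i=W_i^{b_{i-1}}(v_i)$. Charge bidder $\kappa$ the amount $v_i^\kappa x_i^\kappa$ if $i<k$, and $v_k^\kappa x_k^\kappa-b_k^\kappa$ if $i=k$. In particular, every $0$-solution gives an optimal mechanism.
\end{theorem}

\begin{proof}
In a feasible mechanism $(x_i(h,\cdot),c_i(h,\cdot))\in S_i(c_{i-1}(h))$, for the same three reasons as before. So~\eqref{eq:key} holds with $v_i\cdot x_i$, and the revenue is at most $g_1(c_0)-|c_0|$. The stated mechanism has stage utilities $0,\dots,0,b_k$, so again $c_i=b_i$ and it is feasible. It loses at most $\epsilon$ in each of the $k$ inequalities~\eqref{eq:key}, and at most $\epsilon$ in the choice of $b_0$.
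\end{proof}

The recursion in~\cite[Definitions~4 and~5]{ADH16} evaluates $g_{i+1}$ at $(\bar w^1(v_i^1),\dots,\bar w^m(v_i^m))$ instead of $w(v_i)$, and uses that vector as the next state. In the resulting mechanism $c_1^\kappa$ depends only on $v_1^\kappa$. The next proposition, proved in Appendix~\ref{app:gap}, therefore shows that \cite[Theorem~16]{ADH16} does not hold as stated.

\begin{proposition}\label{prop:gap}
Let $m=k=2$, with values uniform on $\{3,6\}$ on day $1$ and on $\{4,8\}$ on day $2$. Some feasible mechanism earns $90/8$. Every feasible mechanism in which each $c_1^\kappa$ depends only on $v_1^\kappa$ earns at most $89/8$. A gap also occurs for bounded distributions with densities.
\end{proposition}

\appendix

\section{Existence of the Maximizers}\label{app:exist}

We use a standard selection theorem~\cite[Proposition~7.33]{BS}. \emph{Let $C$ be metrizable, let $K$ be compact and metrizable, and let $D\subseteq C\times K$ be closed with all sections $D_c$ non-empty. If $\Phi:D\to\mathbb R$ is upper semicontinuous (u.s.c.), then $c\mapsto\max_{z\in D_c}\Phi(c,z)$ is u.s.c., and the maximum is attained by a Borel map $c\mapsto z_c$.}

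\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Assume inductively that $g_{i+1}$ is bounded and u.s.c. Let $K$ be the set of convex, non-decreasing, $1$-Lipschitz functions $z$ on $[0,\infty)$ with $\E[z(v_i)]=0$. They satisfy $|z(t)|\le t+\E[v_i]$. By the Arzel\`a--Ascoli theorem and dominated convergence, $K$ is compact and metrizable under locally uniform convergence. The right derivative $z'(t)=\inf_{n\ge1} n\,(z(t+1/n)-z(t))$ is u.s.c.\ in $(z,t)$. The set
\[
D=\{(c,z)\in[0,\infty)\times K:\ c+z\ge0\text{ on }V_i\}
\]
is closed and contains every $(c,0)$.

If $(c,z)\in D$, then $(z',c+z)$ restricted to $V_i$ belongs to $S_i(c)$. Conversely, given $(x,u)\in S_i(c)$, put $z(t)=\sup_{s\in V_i}\{u(s)+(t-s)x(s)\}-c$. On $V_i$ we have $c+z=u$ and $z'\ge x$, and so $(c,z)\in D$. As values are non-negative, problem~\eqref{eq:g} reduces to maximizing
\[
\Phi(c,z)=\E\big[v_i\,z'(v_i)+g_{i+1}(c+z(v_i))\big]
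\]
over $z\in D_c$. The integrand is u.s.c.\ in $(c,z)$ and dominated by $v_i+\sup|g_{i+1}|$. Hence $\Phi$ is bounded, and it is u.s.c.\ by Fatou's lemma. The selection theorem shows that $g_i$ is bounded and u.s.c., and gives the Borel maximizers $X_i^c(t)=z_c'(t)$ and $U_i^c(t)=c+z_c(t)$. Finally, $g_1(c)-c$ is u.s.c.\ and tends to $-\infty$ as $c\to\infty$, so it attains its maximum.
\end{proof}

\paragraph{Several bidders.}
In Definition~\ref{def:multi}, suppose that $g_{i+1}$ is bounded, Borel and non-decreasing, and that $g_{i+1}(\theta c)\ge\theta g_{i+1}(c)$ for $0<\theta<1$. Then $g_i$ is bounded. It is non-decreasing because we can add a non-negative constant vector to $w$, and $g_i(\theta c)\ge\theta g_i(c)$ because we can scale $(x,w)$ by $\theta$.

Let $r(c)$ round each positive coordinate of $c$ down to an integer power of $\theta$. Then $r$ is Borel with countable range, and $\theta g_i\le g_i\circ r\le g_i$. So $g_i\circ r\to g_i$ uniformly as $\theta\to1$, and $g_i$ is Borel. To get an $\epsilon$-solution, take $\theta$ with $g_i-g_i\circ r\le\epsilon/2$ and choose an $\epsilon/2$-optimal pair at each point in the range of $r$. At state $c$, use the pair chosen for $r(c)$, with $c-r(c)$ added to $w$.

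If each $V_i$ is finite and all its points have positive probability, then by induction each $g_i(c)$ is the value of a feasible, bounded linear program with $c$ on the right-hand side. It is concave and piecewise linear, and is attained by a solution that is piecewise linear in $c$. Also $g_1(c)-|c|$ is continuous and tends to $-\infty$ as $|c|\to\infty$. So a $0$-solution exists.

\section{A Two-Bidder Example}\label{app:gap}

In this instance the seller benefits from the sum of the two promises only up to $1$. She therefore wants to lower one bidder's promise when the other's is high, while keeping its interim expectation fixed, much as transfers are balanced in~\cite{AGV}.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
\emph{A mechanism earning $90/8$.} On day $1$, run a first-price auction with uniform tie-breaking. Let $w^\kappa=x_1^\kappa(v_1)$ if bidder $\kappa$ reported $6$, and $w^\kappa=0$ otherwise. On day $2$, give the item to a uniformly random bidder among those who report $8$. If both report $4$, give it to bidder $\kappa$ with probability $w^\kappa$. The winner pays his report, and each bidder $\kappa$ who reports $8$ receives a rebate of $2w^\kappa$. This mechanism is ex-post IR. A bidder's interim allocation and payment are as follows.
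\[
\begin{array}{c|cc}
 & \text{low report} & \text{high report}\\ \hline
\text{day }1 & (1/4,\ 3/4) & (3/4,\ 9/2)\\
\text{day }2 & (w^\kappa/2,\ 2w^\kappa) & (3/4,\ 6-2w^\kappa)
\end{array}
\]
On day $2$, a bidder with value $t$ gains $(3/4-w^\kappa/2)(t-8)$ by reporting high instead of low, and his expected truthful utility is $w^\kappa$. On day $1$, a high report raises the expectation of $w^\kappa$ from $0$ to $3/4$, so its total gain is $t/2-15/4+3/4=(t-6)/2$. Hence the mechanism is PIC. Its revenue is $21/4+6=90/8$.

\emph{The upper bound.} Consider one day with values uniform on $\{\ell,2\ell\}$, and any $(x,w)\in S_i(c)$. Put $a=\sum_\kappa\bar w^\kappa(\ell)\ge0$, $d^\kappa=\bar w^\kappa(2\ell)-\bar w^\kappa(\ell)$ and $d=d^1+d^2$, so that $|c|=a+d/2$. By~\eqref{eq:bic}, $d^\kappa\ge\ell\,\bar x^\kappa(\ell)\ge\ell\,x^\kappa(\ell,\ell)/2$. The expected surplus is thus at most
\[
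\tfrac34\cdot2\ell+\tfrac14\,\ell\,|x(\ell,\ell)|\ \le\ \tfrac32\ell+\min(\ell/4,\ d/2).
\]
With $\ell=4$ this gives $g_2(c)\le6+\min(1,|c|)$.

Now take $\ell=3$ and $(x,w)=(x_1,c_1)$. If each $c_1^\kappa$ depends only on $v_1^\kappa$, then $|c_1|$ equals $a$, $a+d^1$, $a+d^2$ and $a+d$ on the four equally likely profiles. Therefore $\E[g_2(c_1)]\le6+(3a+d+1)/4$. By~\eqref{eq:key} for day $2$, the revenue is at most
\[
\frac92+\min\Big(\frac34,\frac d2\Big)+6+\frac{3a+d+1}{4}-\Big(a+\frac d2\Big)
=\frac{43}{4}-\frac a4+\frac{\min(3-d,\ d)}{4}\ \le\ \frac{89}{8}.
\]

\emph{Densities.} Add to every value an independent noise term uniform on $[0,\delta]$, where $0<\delta<1/16$, and let reports range over $[\ell,2\ell+\delta]$. In the mechanism above, round reports down to $\ell$ or $2\ell$. A bidder's expected utility on day $2$ becomes $(1+\delta/8)w^\kappa+3\delta/16$, so divide each $w^\kappa$ by $1+\delta/8$. The two formulas for the gain from a high report still hold. The mechanism thus remains feasible and earns $90/8$.

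In the upper bound, replace evaluation at $\ell$ and $2\ell$ by averaging over $[\ell,\ell+\delta]$ and $[2\ell,2\ell+\delta]$, and use~\eqref{eq:bic} with $t=s+\ell$. Each day's surplus bound grows by at most $\delta$ and nothing else changes. The bound becomes $89/8+2\delta<90/8$.
\end{proof}

\end{document}
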